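\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\bGa}{\overline\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Correlations via random factorizations]{Multiple correlations of Anosov spectra\\ via random factorizations}
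\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the Chow--Oh theorem on multiple correlations of Jordan and Cartan spectra of Anosov representations, holonomies included. A partition of unity on the limit set factors each group element at random into contracting pieces. This turns the counting problem into a renewal theorem for one explicit family of transfer operators. The proof needs no Markov partition, local mixing theorem, growth indicator or hypertube.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the correlation theorem of Chow and Oh \cite{CO24} directly from the action of an Anosov subgroup on its limit set.

The model case concerns two distinct hyperbolic structures on a closed surface. Schwartz and Sharp \cite{SS93} showed that the number of free homotopy classes whose two lengths both lie in $[T,T+\e]$ is asymptotic to $c\,e^{\delta T}T^{-3/2}$. Dai and Martone \cite{DM23} obtained analogues for pairs of convex projective structures and of Hitchin representations. Chow and Oh treated any number of convex cocompact representations in rank one \cite{CO23}, and then Anosov representations in any rank \cite{CO24}.

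\subsection*{Multiple correlations of Jordan and Cartan spectra}
Let $G$ be a connected semisimple real algebraic group, with Cartan decomposition $G=K(\exp\fa^+)K$, and let $M$ be the centralizer of $\fa$ in $K$. Write $\mu,\lambda:G\to\fa^+$ for the Cartan and Jordan projections. A finitely generated subgroup $\Ga<G$, with word length $|\cdot|$, is \emph{Anosov} if for some $C>0$
$$\alpha(\mu(\ga))\ge C|\ga|-C^{-1}\quad\text{for all $\ga\in\Ga$ and all simple roots $\alpha$.}$$
An element $\ga\in\Ga$ of infinite order is then loxodromic, that is, conjugate to $\exp(\lambda(\ga))m$ with $\lambda(\ga)\in\operatorname{int}\fa^+$ and $m\in M$. The conjugacy class $m(\ga)$ of $m$ in $M$ is its \emph{holonomy}. The holonomies generate a closed subgroup $M_\Ga<M$, whose Haar probability measure we denote by $\Vol$. The closed cone spanned by $\lambda(\Ga)$ is the \emph{limit cone} $\LL_\Ga$.

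Now let $d\ge2$ and let $\rho=(\rho_i:\Sigma\to G_i)_{1\le i\le d}$ be Anosov representations of a finitely generated group: each $\rho_i$ has finite kernel and Anosov image. As in \cite{CO24}, we identify $\Sigma$ with $\rho(\Sigma)$, so $\rho$ is injective, and we assume that $\rho(\Sigma)$ is Zariski dense in $\prod G_i$. Let $\varphi_i\in\fa_i^*$ be positive on $\LL_{\rho_i(\Sigma)}-\{0\}$, and set
$$\delta_i=\lim_{T\to\infty}\tfrac1T\log\#\{[\ga]\in[\rho_i(\Sigma)]:\varphi_i(\lambda(\ga))\le T\},$$
where brackets denote conjugacy classes. Put $\varphi=(\varphi_1,\dots,\varphi_d):\bigoplus\fa_i\to\R^d$, and let $\LL_\varphi$ be the closed cone spanned by $\varphi\lambda(\rho(\Sigma))$.

\begin{theorem}[Multiple correlations, Chow--Oh]\label{thm:main}
For every $r\in\operatorname{int}\LL_\varphi$ there exist $\delta>0$ and $c'>0$ with the following property. For every box $B=\prod_{i=1}^d[0,\e_i]$ with all $\e_i>0$, there exists $c>0$ such that, for every conjugation invariant Borel set $\Theta\subset M_{\rho(\Sigma)}$ with $\Vol(\partial\Theta)=0$, as $T\to\infty$,
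\begin{align*}
\#\{[\ga]\in[\Sigma]:\varphi\lambda(\rho(\ga))\in Tr+B,\ m(\rho(\ga))\in\Theta\}&\sim c\,\frac{e^{\delta T}}{T^{(d+1)/2}}\Vol(\Theta),\\
\#\{\ga\in\Sigma:\varphi\mu(\rho(\ga))\in Tr+B\}&\sim c'c\,\frac{e^{\delta T}}{T^{(d-1)/2}}.
\end{align*}
Moreover $\delta\le\min_i\delta_ir_i$, and the inequality is strict if all $\delta_ir_i$ are equal.
\end{theorem}

\begin{remark}
The group $\Sigma$ may have torsion. The proof gives
$$\delta=\inf\Big\{\ip ar:a\in\R^d,\ \sum_{\ga\in\Sigma}e^{-\ip a{\varphi\mu(\rho(\ga))}}<\infty\Big\},$$
and shows that $\delta=\delta_ir_i$ for at most one $i$. We do not reprove the auxiliary results of \cite{CO24} on hypertubes, nor express the constants through Bowen--Margulis--Sullivan measures.
\end{remark}

\subsection*{Comparison with earlier work}
The proof in \cite{CO24} starts from local mixing of diagonal flows \cite{CS23}, which rests on a Markov coding and on higher rank Patterson--Sullivan theory. It finds a critical vector using strict concavity and vertical tangency of the growth indicator, integrates matrix coefficients over truncated hypertubes, and then follows the flow box and closing arguments of \cite{CF23,CO23}. Recently Edwards, Lee and Oh \cite{ELO26} proved local limit theorems for Cartan projections that resemble our Theorem~\ref{thm:equi}; these also take local mixing as their input. A microlocal approach to local mixing, under a Diophantine condition, is given in \cite{GLW26}.

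We use none of these results. Besides textbook material, our inputs are Theorems~\ref{thm:boundary} and~\ref{thm:dense} below and Hennion's bound on the essential spectral radius. None of them is a counting or mixing statement.

Several of the ideas are classical. Tilting a transfer operator and applying Fourier inversion is the method of Lalley \cite{Lal87,Lal89}, Guivarc'h--Hardy \cite{GH88}, Babillot \cite{Bab88} and Babillot--Ledrappier \cite{BL98}. Expanding covers of limit sets go back to Sullivan \cite{Sul85}, and transfer operators for overlapping weighted contractions appear in Ruelle \cite{Rue90}. The passage from group elements to conjugacy classes follows Roblin \cite{Rob03} and, in higher rank, Sambarino \cite{Sam14}. The simplification comes from Section~\ref{sec:random}, where a stopping identity replaces the symbolic coding, and from working in $\R^d$ from the start.

\subsection*{Outline of the proof of Theorem \ref{thm:main}}
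Fix a limit point $x$. Given $\ga$, use a partition of unity at the point $\ga x$ to choose a random letter $s$ from a fixed finite set, replace $\ga$ by $s^{-1}\ga$, and repeat. The Busemann height of $\ga$ drops at each step, so the walk crosses a given level exactly once. Since probabilities add up to one, this writes a sum over the group \emph{exactly} as a sum of iterates of a transfer operator. Unique factorization is never needed. In fact the abundance of factorizations is what makes the operator irreducible and aperiodic.

Fourier inversion in $\R^d$ then gives the joint distribution of $\ga x$, $\ga^{-1}$ and the Iwasawa cocycle. The Cartan projection, the Jordan projection and the holonomy are all continuous functions of these data. The kernel of $\varphi$, which is the reason for hypertubes in \cite{CO24}, plays no role.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} collects the facts we use about Anosov subgroups.
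\item Section~\ref{sec:random} constructs the random factorization.
\item Section~\ref{sec:operators} proves the spectral gap and determines $\delta$.
\item Section~\ref{sec:equi} proves the renewal and equidistribution theorems.
\item Section~\ref{sec:count} deduces a general counting theorem and Theorem~\ref{thm:main}.
\end{itemize}

\section{Preliminaries on Anosov subgroups}\label{sec:prelim}

Let $\Ga<G$ be a Zariski dense Anosov subgroup. Let $G=KAN$ be the Iwasawa decomposition and $\check N$ the unipotent subgroup opposite to $N$. Let $e^+,e^-$ be the points of $\F=G/MAN=K/M$ fixed by $N$ and $\check N$ respectively. The flags transverse to $e^-$ form the open set $\check Ne^+$.

The group $G$ acts on $K=G/AN$, commuting with right multiplication by $M$. This action $k\mapsto g\cdot k$ and the Iwasawa cocycle $\sigma$ are determined by
$$gk\in(g\cdot k)\exp(\sigma(g,kM))N,$$
and $\sigma(gg',x)=\sigma(g,g'x)+\sigma(g',x)$. If $g$ is loxodromic with attracting and repelling flags $g^\pm$, then $\sigma(g,g^+)=\lambda(g)$, and $g\cdot k\in k\,m(g)$ when $kM=g^+$. We write $\dist$ for a bi-invariant Riemannian distance on $K$ and for its quotient on $\F$.

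\subsection*{Limit set, limit cone and holonomy group}
\begin{theorem}[\cite{KLP17,GGKW17,BPS19}]\label{thm:boundary}
The group $\Ga$ is non-elementary hyperbolic, and $\partial\Ga$ is equivariantly homeomorphic to the limit set $\La\subset\F$. Distinct points of $\La$ are transverse. Elements of infinite order are loxodromic, and $\ga^{\pm n}\to\ga^\pm$ in $\bGa=\Ga\cup\La$. If $\ga_j=k_j\exp(\mu(\ga_j))l_j$, with $k_j,l_j\in K$, converges in $\bGa$ to $\xi\in\La$, then $k_jM\to\xi$.
\end{theorem}

\begin{theorem}[Benoist; Guivarc'h--Raugi]\label{thm:dense}\
\begin{enumerate}
\item The cone $\LL_\Ga$ is convex, has non-empty interior, and is the asymptotic cone of $\mu(\Ga)$.
\item The group $M_\Ga$ is open and normal in $M$. Every minimal closed $\Ga$-invariant subset of $K$ projects onto $\La$, and its fibers are $M_\Ga$-orbits.
\item The pairs $(\lambda(\ga),m(\ga))$ generate a dense subgroup of the abelianization of $\fa\times M_\Ga$.
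\end{enumerate}
\end{theorem}
Part (1) is in \cite{Ben97}. Parts (2) and (3) are in \cite{GR07}; see also the account in \cite{Dan20}. All three hold for any Zariski dense discrete subgroup. Since $M$ is generated by its center and its identity component, the $M$-conjugacy classes in $M_\Ga$ are just the conjugacy classes of $M_\Ga$. Fix a minimal set $Y\subset K$ as in (2). For $k\in Y$, the letter $x$ will denote $kM\in\La$.

\subsection*{Contraction}
Fix a metric $\varrho$ on the compact space $\bGa$, and let $\La^{(2)}$ be the set of pairs of distinct points of $\La$. We use standard facts on hyperbolic groups \cite{GdH90}. The main one is the convergence property: for each $\e>0$, as $|\ga|\to\infty$,
\begin{equation}\label{eq:conv}
\varrho(\ga z,\ga)\to0\quad\text{uniformly for $z\in\bGa$ with }\varrho(z,\ga^{-1})\ge\e.
\end{equation}
It implies that a long $\ga$ with $\varrho(\ga,\ga^{-1})\ge\e$ has infinite order, and that $\varrho(\ga^\pm,\ga^{\pm1})\to0$ as $|\ga|\to\infty$ among elements of infinite order. Also, the pairs $(\ga^+,\ga^-)$ are dense in $\La\times\La$.

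\begin{lemma}\label{lem:cartan}
Let $\e>0$. Uniformly over $\ga\in\Ga$ and $x\in\La$ with $\varrho(\ga^{-1},x)\ge\e$, the vector $\mu(\ga)-\sigma(\ga,x)$ is bounded, and the derivative $D_x\ga$ on $\F$ tends to $0$ as $|\ga|\to\infty$. For each $x\in\La$, the function
$$\beta_x(\ga^{-1})=\mu(\ga)-\sigma(\ga,x)$$
extends continuously to $\bGa-\{x\}$.
\end{lemma}

\begin{proof}
Suppose $\ga_j^{-1}\to\eta\in\La$ and $x_j\to x\ne\eta$. Write $\ga_j=k_ja_jl_j$ with $a_j=\exp\mu(\ga_j)$, and pass to a subsequence with $l_j\to l$. By Theorem~\ref{thm:boundary}, $l^{-1}e^-=\eta$, and so $l_jx_j=n_je^+$ with $n_j\to n$ in $\check N$. In the chart $\check Ne^+$, the element $a_j$ acts by conjugation, which in exponential coordinates is a linear map of norm tending to $0$. Hence $D_{x_j}\ga_j\to0$, and
$$\mu(\ga_j)-\sigma(\ga_j,x_j)=\sigma(n_j,e^+)-\sigma(a_jn_ja_j^{-1},e^+)\to\sigma(n,e^+).$$
The pair $(\eta,x)$ determines $n$ up to conjugation by $M$, so it determines this limit. Compactness gives all the assertions.
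\end{proof}

Until the proof of Theorem~\ref{thm:main}, we fix any $d\ge1$ and any surjective linear map
$$\varphi:\fa\to\R^d\quad\text{with}\quad\ker\varphi\cap\LL_\Ga=\{0\}.$$
Then $\LL_\varphi=\varphi(\LL_\Ga)$ is a closed convex cone containing no line. Choose $\ell\in\R^d$ such that $\ip\ell\cdot>0$ on $\LL_\varphi-\{0\}$, and define the cocycles
$$\kappa(\ga,x)=\varphi\sigma(\ga,x),\qquad b(\ga,x)=\ip\ell{\kappa(\ga,x)}.$$
By Theorem~\ref{thm:dense}(1) and Lemma~\ref{lem:cartan}, as $|\ga|\to\infty$,
\begin{equation}\label{eq:height}
b(\ga,x)\to+\infty\quad\text{uniformly for }\varrho(\ga^{-1},x)\ge\e.
\end{equation}

\section{Random factorizations}\label{sec:random}

\subsection*{Admissible words}
By compactness we can fix $\e_*>0$ such that for every $x\in\La$ and every $g$ in our finite symmetric generating set,
\begin{equation}\label{eq:eps}
\text{some $\eta\in\La$ satisfies }\varrho(\eta,x)>\e_*\text{ and }\varrho(g\eta,gx)>\e_*.
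\end{equation}
Given $D\ge0$, call $(\ga,x)\in\Ga\times\La$ \emph{aligned} if there is a sequence $z_j\to x$ in $\Ga$ with $|\ga z_j|\ge|\ga|+|z_j|-2D$. This says that the Gromov products $(\ga^{-1}|z_j)$ are at most $D$. So we can fix $D$, and then $\e_0>0$, such that
$$\varrho(\ga^{-1},x)>\e_*\ \Longrightarrow\ (\ga,x)\text{ is aligned}\ \Longrightarrow\ \varrho(\ga^{-1},x)>3\e_0.$$
For $s\in\Ga$ put $U_s=\{x\in\La:\varrho(s^{-1},x)>3\e_0\}$. By \eqref{eq:conv}, \eqref{eq:height} and Lemma~\ref{lem:cartan}, there is an integer $n_0\ge1$ such that whenever $|s|\ge n_0$,
\begin{gather}
\varrho(sz,s)<\e_0\quad\text{if $z\in\bGa$ and }\varrho(z,s^{-1})\ge\e_0,\label{eq:ping}\\
\|D_xs\|\le1/3\quad\text{and}\quad b(s,x)\ge1\quad\text{if }x\in U_s.\label{eq:contract}
\end{gather}
Our alphabet is
$$S=\{s\in\Ga:n_0\le|s|\le2n_0\}.$$
A word $w=(s_1,\dots,s_n)\in S^n$, $n\ge0$, has product $g_w=s_1\cdots s_n$. It is \emph{admissible at} $x$ if $s_{i+1}\cdots s_nx\in U_{s_i}$ for every $i$.

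\begin{lemma}\label{lem:words}\
\begin{enumerate}
\item The open sets $sU_s$, $s\in S$, cover $\La$.
\item If $|\ga|\ge4n_0$ and $\varrho(\ga^{-1},x)>\e_*$, then $\ga$ is the product of each of two words admissible at $x$ whose lengths differ by one.
\item If $w\in S^n$ is admissible at $x$, then $b(g_w,x)\ge n$ and $\varrho(g_w^{-1},x)>2\e_0$.
\item If $X\subset\La$ is closed and non-empty, and $s(X\cap U_s)\subset X$ for all $s\in S$, then $X=\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s$ is the vertex of length $n_0$ on a geodesic ray from $e$ to $y\in\La$, then $(s,s^{-1}y)$ is aligned.

(2) A geodesic word for $\ga$ can be cut into $n$ letters of $S$ for any integer $n$ between $|\ga|/2n_0$ and $|\ga|/n_0$. There are at least two such integers. Let $\ga=gsg'$ exhibit one of the letters $s$. With $z_j\to x$ as in the definition of alignment,
$$|sg'z_j|\ge|\ga z_j|-|g|\ge|s|+|g'|+|z_j|-2D\ge|s|+|g'z_j|-2D.$$
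Thus $(s,g'x)$ is aligned, and $g'x\in U_s$.

(3) The first claim follows from \eqref{eq:contract}. The second holds for the empty word, as $(e,x)$ is aligned. Let $w=(w',s)$. By induction $\varrho(g_{w'}^{-1},sx)>2\e_0$, and $\varrho(sx,s)<\e_0$ by \eqref{eq:ping}. So $\varrho(g_{w'}^{-1},s)>\e_0$. Now \eqref{eq:ping} for $s^{-1}$ gives $\varrho(g_w^{-1},s^{-1})<\e_0$, while $\varrho(s^{-1},x)>3\e_0$.

(4) Let $x\in X$. If $\varrho(\ga^-,x)>\e_*$, then $\ga^nx\in X$ for large $n$ by (2), and so $\ga^+\in X$. These points $\ga^+$ are dense in $\La$.
\end{proof}

\subsection*{The stopping identity}
Choose a partition of unity $(\chi_s)_{s\in S}$ on $\La$, Lipschitz for $\dist$, with $\{\chi_s>0\}=sU_s$. Put
$$p(w,x)=\prod_{i=1}^n\chi_{s_i}(s_i\cdots s_nx),\qquad W(\ga,x)=\sum_{w:\,g_w=\ga}p(w,x).$$
Thus $p(w,x)>0$ exactly when $w$ is admissible at $x$.

Fix $x\in\La$, and consider the Markov chain on $\Ga$ that moves from $\ga$ to $s^{-1}\ga$ with probability $\chi_s(\ga x)$. Call $b(\ga,x)$ the \emph{height} of $\ga$. For $R>0$ and $g$ of height greater than $R$, let $u_R(g)$ be the probability that one step from $g$ leads to height at most $R$. Set $u_R(g)=0$ for all other $g$.

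\begin{lemma}[Basic lemma]\label{lem:stop}
We have $W\le1$, and
\begin{equation}\label{eq:stop}
\sum_{g\in\Ga}u_R(g)\,W(\ga g^{-1},gx)=1\quad\text{whenever }b(\ga,x)>R.
\end{equation}
Every non-zero term satisfies $\varrho(\ga^{-1},g^{-1})\le\e(R)$, where $\e(R)\to0$ as $R\to\infty$. For fixed $R$, a compact subset of $\bGa-\{x\}$ contains $g^{-1}$ for only finitely many $g$ with $u_R(g)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:contract}, each step lowers the height by at least $1$, and by at most a constant. So the chain visits no element twice. Started at $\ga=g_wg$, it first removes the letters of $w$, in order, with probability $p(w,gx)$. Hence $W(\ga g^{-1},gx)$ is the probability that it visits $g$, and in particular $W\le1$. The chain crosses level $R$ exactly once, which is \eqref{eq:stop}. The elements with $u_R(g)>0$ have bounded height, so the last assertion follows from \eqref{eq:height}.

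Consider a non-zero term, and write $\ga=g_wg$ with $w$ admissible at $gx$. If $R$ is large, then $g$ is long. As $b(g^{-1},gx)=-b(g,x)<0$, \eqref{eq:height} forces $\varrho(g,gx)<\e_0$. Lemma~\ref{lem:words}(3) then gives $\varrho(g,g_w^{-1})>\e_0$. By \eqref{eq:conv}, $\ga^{-1}=g^{-1}g_w^{-1}$ is close to $g^{-1}$, uniformly as $R\to\infty$.
\end{proof}

\section{Transfer operators and the exponent}\label{sec:operators}

Extend $\ip\cdot\cdot$ bilinearly to $\mathbb C^d$. For $z\in\mathbb C^d$ and $f\in C(Y)$, define
$$\sL_zf(k)=\sum_{s\in S}\chi_s(sx)\,e^{-\ip z{\kappa(s,x)}}f(s\cdot k).$$
Its iterates are
\begin{equation}\label{eq:iterate}
\sL_z^nf(k)=\sum_{w\in S^n}p(w,x)\,e^{-\ip z{\kappa(g_w,x)}}f(g_w\cdot k).
\end{equation}
For $a\in\R^d$ put $\sP(a)=\lim\frac1n\log\|\sL_a^n1\|_\infty$. This is finite, because $\sL_a1>0$ by Lemma~\ref{lem:words}(2).

For an irreducible representation $\tau$ of $M_\Ga$, let $E_\tau$ be the space of Lipschitz functions $f$ on $Y$ such that each function $m\mapsto f(km)$ lies in the span of the matrix coefficients of $\tau$. It is a Banach space for the norm $\|f\|_\infty+\Lip(f)$. The operator $\sL_z$ commutes with $M_\Ga$, preserves $E_\tau$, and is holomorphic in $z$. The sum of the $E_\tau$ contains the restrictions of all matrix coefficients of $K$, so it is dense in $C(Y)$. We regard elements of $E_1$ (trivial $\tau$) as functions on $\La$, and we identify a measure on $\La$ with its $M_\Ga$-invariant lift to $Y$.

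\begin{lemma}[Aperiodicity]\label{lem:aperiodic}
Let $0\ne f\in C(Y)$, $t\in\R^d$ and $|\zeta|=1$. Suppose that
$$f(s\cdot k)=\zeta e^{i\ip t{\kappa(s,x)}}f(k)\quad\text{whenever $s\in S$ and $x\in U_s$.}$$
Then $\zeta=1$, $t=0$, and $f$ is constant.
\end{lemma}

\begin{proof}
Comparing the two words of Lemma~\ref{lem:words}(2) at a point where $f\ne0$ gives $\zeta=1$. Hence
\begin{equation}\label{eq:eigen}
f(\ga\cdot k)=e^{i\ip t{\kappa(\ga,x)}}f(k)
\end{equation}
whenever $|\ga|\ge4n_0$ and $\varrho(\ga^{-1},x)>\e_*$. Given a generator $g$ and $k\in Y$, take $\ga^{-1}$ close to the point $\eta$ of \eqref{eq:eps}. Then \eqref{eq:eigen} holds for $(\ga,k)$ and for $(\ga g^{-1},g\cdot k)$, and therefore for $(g,k)$. So it holds on all of $\Ga\times Y$.

Since $Y$ is minimal, continuous $\Ga$-invariant functions on $Y$ are constant. Thus $|f|$ is constant, and so is $k\mapsto f(km)/f(k)$ for each $m\in M_\Ga$. The latter constants define a character $\chi$ of $M_\Ga$. Taking $x=\ga^+$ in \eqref{eq:eigen} gives $\chi(m(\ga))=e^{i\ip t{\varphi\lambda(\ga)}}$ for all loxodromic $\ga$. By Theorem~\ref{thm:dense}(3) and the surjectivity of $\varphi$, we get $t=0$. Then $f$ is invariant, hence constant.
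\end{proof}

\begin{proposition}[Spectral gap]\label{prop:gap}
Let $a\in\R^d$.
\begin{enumerate}
\item There are a probability measure $\nu$ of full support on $\La$ and a positive $h\in E_1$ with $\sL_a^*\nu=e^{\sP(a)}\nu$, $\sL_ah=e^{\sP(a)}h$ and $\nu(h)=1$. The eigenvalue $e^{\sP(a)}$ is algebraically simple on $E_1$, and the rest of the spectrum lies in a smaller disc.
\item If $t\in\R^d$ and $(t,\tau)\ne(0,1)$, the spectral radius of $\sL_{a+it}$ on $E_\tau$ is less than $e^{\sP(a)}$.
\item The function $\sP$ is real analytic, with positive definite Hessian.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Quasi-compactness.} Fix $n$, $z=a+it$ and $f\in E_\tau$. Let $k,k'\in Y$ be sufficiently close, depending on $n$, and let $w\in S^n$ be admissible at $kM$. By \eqref{eq:contract} there is $m\in M$ with
$$\dist(g_w\cdot k,(g_w\cdot k')m)\le2^{-n}\dist(k,k').$$
Since $g_w$ is Lipschitz on $K$, we have $\dist(m,e)\le C_n\dist(k,k')$, and so $m\in M_\Ga$. On the fibers of $Y$, the function $f$ lies in a fixed finite dimensional space of smooth functions. Therefore
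$$|f(g_w\cdot k)-f(g_w\cdot k')|\le\big(2^{-n}\Lip(f)+C_n\|f\|_\infty\big)\dist(k,k').$$
The coefficients in \eqref{eq:iterate} are Lipschitz, and their moduli add up to $\sL_a^n1$. Hence, for a larger $C_n$ that also accounts for distant pairs $k,k'$,
$$\Lip(\sL_z^nf)\le2^{-n}\|\sL_a^n1\|_\infty\Lip(f)+C_n\|f\|_\infty.$$

Hennion's theorem \cite{Hen93} states the following. If a bounded operator satisfies $\|L^nf\|\le r_n\|f\|+C_n|f|$, where $|\cdot|$ is a weaker norm in which the unit ball is precompact, then its essential spectral radius is at most $\liminf r_n^{1/n}$. So, outside the disc of radius $e^{\sP(a)}/2$, the spectrum of $\sL_z$ on $E_\tau$ consists of isolated eigenvalues of finite multiplicity. Their moduli are at most $e^{\sP(a)}$, as $|\sL_z^nf|\le\|f\|_\infty\sL_a^n1$. The spectral radius of $\sL_a$ on $E_1$ is at least $e^{\sP(a)}$, so $\sL_a$ has an eigenfunction $f_0\in E_1$ whose eigenvalue has exactly this modulus.

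\emph{The leading eigenvalue.} The Schauder--Tychonoff theorem gives a probability measure $\nu$ on $\La$ with $\sL_a^*\nu=\varsigma\nu$ for some $\varsigma>0$. It has full support by Lemma~\ref{lem:words}(4), and $\varsigma\le e^{\sP(a)}$ because $\varsigma^n=\nu(\sL_a^n1)$. The function $h=|f_0|$ satisfies $\sL_ah\ge e^{\sP(a)}h$. Integrating against $\nu$ shows that $\varsigma=e^{\sP(a)}$ and $\sL_ah=e^{\sP(a)}h$. Lemma~\ref{lem:words}(4), applied to the zero set of $h$, gives $h>0$. Normalize so that $\nu(h)=1$. Then
$$p_s(x)=\chi_s(sx)\,e^{-\ip a{\kappa(s,x)}-\sP(a)}\,h(sx)/h(x)$$
are transition probabilities for the moves $k\mapsto s\cdot k$, and $\pi=h\nu$ is a stationary measure of full support on $Y$.

\emph{Peripheral eigenvalues.} Suppose that $\sL_{a+it}(hf)=\zeta e^{\sP(a)}hf$ with $|\zeta|=1$ and $0\ne f\in E_\tau$. Expanding the square and using stationarity,
$$\int\sum_sp_s(x)\big|e^{-i\ip t{\kappa(s,x)}}f(s\cdot k)-\zeta f(k)\big|^2d\pi(k)=0.$$
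By Lemma~\ref{lem:aperiodic}, $\zeta=1$, $t=0$ and $f$ is constant, so $\tau=1$. There is no Jordan block, since the operators $e^{-n\sP(a)}\sL_a^n$ are uniformly bounded for $\|\cdot\|_\infty$. This proves (1) and (2).

\emph{The Hessian.} By perturbation of a simple eigenvalue, $\sP$ extends holomorphically near $a$. For $t\in\R^d$ and small real $\e$, the positive eigenfunction of $\sL_{a+\e t}$ can be written $he^{v_\e}$, with $v_\e$ analytic in $\e$ and $v_0=0$. Thus
$$\sum_sp_s(x)\exp\big(-\e\ip t{\kappa(s,x)}-\sP(a+\e t)+\sP(a)+v_\e(sx)-v_\e(x)\big)=1.$$
Differentiate twice at $\e=0$ and integrate against $\pi$. The terms in $v''$ cancel by stationarity, leaving
$$\sP''=\int\sum_sp_s(x)\big(v'(sx)-v'(x)-\ip t{\kappa(s,x)}-\sP'\big)^2d\pi(x).$$
If this vanishes, Lemma~\ref{lem:aperiodic} applies to $f=e^{iv'}$ and gives $t=0$.
\end{proof}

\subsection*{The exponent}
Consider the Poincar\'e series $\mathcal P(a)=\sum_{\ga\in\Ga}e^{-\ip a{\varphi\mu(\ga)}}$.

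\begin{lemma}\label{lem:tilt}
We have $\mathcal P(a)<\infty$ if and only if $\sP(a)<0$. For $r\in\operatorname{int}\LL_\varphi$, the function $\ip\cdot r$ attains its minimum $\delta$ on $\{\sP\le0\}$ at a unique point $a$. Moreover $\delta>0$, $\sP(a)=0$, and $-\nabla\sP(a)$ is a positive multiple of $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:iterate}, $\sum_n\sL_a^n1(x)=\sum_\ga W(\ga,x)e^{-\ip a{\kappa(\ga,x)}}$. Since $h$ is positive and continuous, this converges exactly when $\sP(a)<0$. It is $O(\mathcal P(a))$, by $W\le1$ and Lemmas~\ref{lem:words}(3) and~\ref{lem:cartan}. Conversely, let $\sP(a)<0$ and let $Q\subset\bGa-\{x\}$ be compact. Lemma~\ref{lem:stop}, with $R$ large, shows that
$$\sum_{\ga^{-1}\in Q,\ b(\ga,x)>R}e^{-\ip a{\kappa(\ga,x)}}\le\sum_ge^{-\ip a{\kappa(g,x)}}\sum_n\sL_a^n1(gx)<\infty,$$
with $g$ running over a finite set. By \eqref{eq:height}, only finitely many $\ga$ with $\ga^{-1}\in Q$ are omitted. Two such sets $Q$, for two different points $x$, cover $\bGa$. So $\mathcal P(a)<\infty$ by Lemma~\ref{lem:cartan}.

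By Lemma~\ref{lem:words}(3), $\sP(a+t\ell)\le\sP(a)-t$ for $t\ge0$. Hence $\nabla\sP$ never vanishes, and $\{\sP\le0\}$ is non-empty and is the closure of $\{\sP<0\}$. If $\mathcal P(a)<\infty$, then $\ip a{\varphi\lambda(\ga)}\ge0$ for all $\ga$, because $\mu(\ga^n)/n\to\lambda(\ga)$. So $\{\sP\le0\}$ lies in the dual cone of $\LL_\varphi$, on which $\ip ar\ge c|a|$ for some $c>0$. It does not contain $0$: as $\Ga$ grows exponentially and $\mu(\ga)=O(|\ga|)$, we have $\mathcal P(t\ell)=\infty$ for small $t>0$. The minimum therefore exists and is positive. The remaining claims follow from strict convexity and the Lagrange condition.
\end{proof}

\section{Equidistribution of group elements}\label{sec:equi}

Fix $r\in\operatorname{int}\LL_\varphi$. Let $a$ and $\delta=\ip ar$ be given by Lemma~\ref{lem:tilt}, and let $\nu,h$ be given by Proposition~\ref{prop:gap} at this $a$. Set
$$c_T=T^{(d-1)/2}e^{-\delta T},\qquad d\omega(u)=e^{\ip au}\,du\quad\text{on }\R^d.$$

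\begin{proposition}[Renewal theorem]\label{prop:renewal}
There is $C_0>0$ such that for all $k\in Y$ and $F\in C_c(Y\times\R^d)$, as $T\to\infty$,
$$c_T\sum_{\ga\in\Ga}W(\ga,x)\,F(\ga\cdot k,\kappa(\ga,x)-Tr)\to C_0\,h(x)\int F\,d\nu\,d\omega.$$
\end{proposition}

\begin{proof}
Rescaling $T$, we may assume that $r=-\nabla\sP(a)$. For $F(y,u)=f(y)q(u)e^{-\ip au}$, the claim reads
\begin{equation}\label{eq:goal}
T^{(d-1)/2}\sum_{n\ge0}I_n(Tr)\to C_0\,h(x)\,\nu(f)\int q(u)\,du,
\end{equation}
where
$$I_n(v)=\sum_{w\in S^n}p(w,x)\,e^{-\ip a{\kappa(g_w,x)}}f(g_w\cdot k)\,q(\kappa(g_w,x)-v).$$

It suffices to prove \eqref{eq:goal} for $f\in E_\tau$ and $q(u)=\int\hat q(t)e^{-i\ip tu}dt$ with $\hat q\in C_c^\infty(\R^d)$. This is a standard reduction (compare \cite[Chapter 10]{Bre68}). Fix a strictly positive $q_0$ of this form and an $f\ge0$ in the sum of the $E_\tau$. The left side of \eqref{eq:goal} is the integral of $q$ against a positive measure on $\R^d$. Multiply these measures by $q_0$. The case $q=q_0e^{i\ip t\cdot}$ and L\'evy's continuity theorem show that the resulting finite measures converge weakly. So \eqref{eq:goal} holds for all $q\in C_c(\R^d)$, and the proposition follows by linearity and density.

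For $f$ and $q$ of this special form, put $J_n(z)=e^{n\ip zr}\sL_{a+z}^nf(k)$. Then
\begin{equation}\label{eq:fourier}
I_n(v)=\int\hat q(t)\,e^{i\ip t{v-nr}}J_n(it)\,dt.
\end{equation}
If $\tau=1$, then on a complex neighborhood of $0$,
$$\sL^n_{a+z}=e^{n\sP(a+z)}\Pi_z+O(\vartheta^n),\qquad\sP(a+z)+\ip zr=\tfrac12\mathsf B(z,z)+O(|z|^3).$$
Here $\vartheta<1$, the projection $\Pi_z$ is holomorphic with $\Pi_0f=\nu(f)h$, and $\mathsf B$ is the positive definite Hessian of $\sP$ at $a$. If $(t,\tau)\ne(0,1)$, Proposition~\ref{prop:gap}(2) shows that $\sL_{a+z}^n$ decays exponentially on $E_\tau$, uniformly for $z$ in a complex neighborhood of $it$. Consequently, for $\operatorname{Im}z$ in a fixed compact set,
$$|J_n(z)|\le Ce^{-cn|\operatorname{Im}z|^2}\quad\text{if }|\operatorname{Re}z|\le n^{-1/2}.$$
Also $J_n(it/\sqrt n)\to h(x)\nu(f)e^{-\mathsf B(t,t)/2}$ for each $t$; when $\tau\ne1$ the limit is $0$, and so is $\nu(f)$.

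Substitute $t/\sqrt n$ for $t$ in \eqref{eq:fourier}. Dominated convergence gives, uniformly in $v$,
\begin{equation}\label{eq:llt}
n^{d/2}I_n(v)=h(x)\,\nu(f)\,\mathsf g\Big(\frac{v-nr}{\sqrt n}\Big)\int q(u)\,du+o(1),
\end{equation}
where $\mathsf g$ is the centered Gaussian density with covariance $\mathsf B$. Next, by Cauchy's estimates on polydiscs of radius comparable to $n^{-1/2}$, the derivatives of order $j$ of $J_n(it)$ are $O(n^{j/2}e^{-c'n|t|^2})$ on $\supp\hat q$. Integrating \eqref{eq:fourier} by parts $d+2$ times yields
\begin{equation}\label{eq:tail}
|I_n(Tr)|\le Cn^{-d/2}\big(1+|n-T|/\sqrt n\big)^{-d-2}\qquad(n\ge1).
\end{equation}
So the terms with $n\notin[T/2,2T]$ add up to $O(T^{-d})$, including the rapidly decaying term $n=0$. By \eqref{eq:llt}, the other terms in \eqref{eq:goal} form a Riemann sum of mesh $T^{-1/2}$ in the variable $t=(T-n)/\sqrt T$. By \eqref{eq:tail}, it is dominated by $C(1+|t|)^{-2}$. This proves \eqref{eq:goal} with $C_0=\int_\R\mathsf g(tr)\,dt$.
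\end{proof}

The stopping identity now removes the weights $W$ and at the same time records the position of $\ga^{-1}$.

\begin{theorem}\label{thm:equi}
For each $k\in Y$ there is a non-zero Radon measure $\check\nu_x$ on $\La-\{x\}$ such that for all $\Phi\in C_c(Y\times(\bGa-\{x\})\times\R^d)$, as $T\to\infty$,
$$\mathcal N_T(\Phi):=c_T\sum_{\ga\in\Ga}\Phi(\ga\cdot k,\ga^{-1},\kappa(\ga,x)-Tr)\to\int\Phi\,d\nu\,d\check\nu_x\,d\omega.$$
\end{theorem}

\begin{proof}
Replace $\ga^{-1}$ by $g^{-1}$, where $g$ is the last position of the chain above level $R$. That is, set
$$\mathcal N_T^R(\Phi)=c_T\sum_gu_R(g)\sum_\ga W(\ga g^{-1},gx)\,\Phi(\ga\cdot k,g^{-1},\kappa(\ga,x)-Tr).$$
By Lemma~\ref{lem:stop}, only finitely many $g$ contribute. Since $\kappa(\ga,x)=\kappa(\ga g^{-1},gx)+\kappa(g,x)$, Proposition~\ref{prop:renewal} at the points $g\cdot k$ gives
$$\lim_{T\to\infty}\mathcal N_T^R(\Phi)=\int\Phi\,d\nu\,d\check\nu^R\,d\omega,$$
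where $\check\nu^R$ gives mass $C_0u_R(g)h(gx)e^{-\ip a{\kappa(g,x)}}$ to the point $g^{-1}$.

Choose compactly supported continuous functions $\Phi_1,\Phi_2$ with values in $[0,1]$, equal to $1$ near $\supp\Phi$ and near $\supp\Phi_1$ respectively. For fixed $R$ and large $T$, every $\ga$ that contributes has height $\ip\ell rT+O(1)>R$, so Lemma~\ref{lem:stop} applies to it. Hence, for a fixed large $R_0$ and all large $T$, we have $\mathcal N_T(\Phi_1)\le\mathcal N_T^{R_0}(\Phi_2)=O(1)$. Likewise, for large $R$,
$$\limsup_{T\to\infty}|\mathcal N_T(\Phi)-\mathcal N_T^R(\Phi)|\le\operatorname{osc}_\Phi(\e(R))\,\limsup_{T\to\infty}\mathcal N_T(\Phi_1),$$
where $\operatorname{osc}_\Phi$ is the modulus of continuity of $\Phi$. The right side tends to $0$ as $R\to\infty$. It follows that $\lim_T\mathcal N_T(\Phi)$ and $\lim_R\int\Phi\,d\nu\,d\check\nu^Rd\omega$ both exist and are equal. In particular $\check\nu^R$ converges vaguely to a measure $\check\nu_x$. This measure is carried by $\La$, as $u_R(g)=0$ for fixed $g$ and large $R$.

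Finally, $W(\ga,x)\le1$, and $W(\ga,x)=0$ unless $\varrho(\ga^{-1},x)>2\e_0$. Comparison with Proposition~\ref{prop:renewal} shows that $\check\nu_x$ has mass at least $C_0h(x)>0$.
\end{proof}

\section{Multiple correlations for Anosov representations}\label{sec:count}

We keep the notation of Section~\ref{sec:equi}.

\begin{theorem}\label{thm:count}
There are $C_\lambda,C_\mu>0$ such that for every bounded Borel set $B\subset\R^d$ and every conjugation invariant Borel set $\Theta\subset M_\Ga$, both with null boundary, as $T\to\infty$,
\begin{align*}
Tc_T\,\#\{[\ga]\in[\Ga]:\varphi\lambda(\ga)\in Tr+B,\ m(\ga)\in\Theta\}&\to C_\lambda\,\omega(B)\Vol(\Theta),\\
c_T\,\#\{\ga\in\Ga:\varphi\mu(\ga)\in Tr+B\}&\to C_\mu\,\omega(B).
\end{align*}
\end{theorem}

By approximation from above and below, we may replace the indicator functions of $B$ and $\Theta$ by a non-negative $q\in C_c(\R^d)$ and a non-negative continuous class function $\theta$ on $M_\Ga$. Choose $k_1,k_2\in Y$ lying over points $x_1,x_2$ with $x_2\in\supp\check\nu_{x_1}$. Write $1=\psi_1+\psi_2$ on $\bGa$, where $\psi_j\ge0$ is continuous and vanishes near $x_j$. Note that $\psi_1=1$ near $x_2$.

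\subsection*{Counting Cartan projections}
With $\beta_x$ as in Lemma~\ref{lem:cartan}, apply Theorem~\ref{thm:equi} at $k_j$ to the function $\psi_j(\eta)\,q(u+\varphi\beta_{x_j}(\eta))$, and add the results for $j=1,2$. This gives
$$c_T\sum_\ga q(\varphi\mu(\ga)-Tr)\to C_\mu\,\omega(q),\qquad C_\mu=\sum_j\int\psi_j\,e^{-\ip a{\varphi\beta_{x_j}}}d\check\nu_{x_j}>0,$$
which is the second assertion of Theorem~\ref{thm:count}.

\subsection*{Counting Jordan projections}
Below, sums involving $\ga^\pm$ run over elements of infinite order.

\begin{lemma}\label{lem:jordan}
There is a non-zero Radon measure $\mathsf m$ on $\La^{(2)}$, absolutely continuous with respect to $\nu\otimes(\check\nu_{x_1}+\check\nu_{x_2})$, such that for all $H\in C_c(\La^{(2)})$,
$$c_T\sum_\ga H(\ga^+,\ga^-)\,\theta(m(\ga))\,q(\varphi\lambda(\ga)-Tr)\to\mathsf m(H)\Vol(\theta)\,\omega(q).$$
\end{lemma}

\begin{proof}
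Fix $j$, and write $k=k_j$ and $x=x_j$. For $\eta\in\La-\{x\}$, let $g_\eta$ be the unique element of $kN$ with $g_\eta e^-=\eta$. For $y\in Y$ with $yM\ne\eta$, the Bruhat decomposition
$$g_\eta^{-1}y\in\check N\exp(\alpha_j(yM,\eta))\,m_j(y,\eta)\,N$$
defines continuous functions $\alpha_j$ and $m_j$ with values in $\fa$ and $M$. They satisfy $m_j(ym,\eta)=m_j(y,\eta)m$.

If $\ga^-=\eta$, then $g_\eta^{-1}\ga g_\eta\in\check N\exp(\lambda(\ga))m(\ga)$. Also $\ga\cdot k\in\ga g_\eta\exp(-\sigma(\ga,x))N$. So we have the exact formulas
$$\lambda(\ga)=\sigma(\ga,x)+\alpha_j(\ga x,\ga^-),\qquad m_j(\ga\cdot k,\ga^-)\in m(\ga).$$
Extend $\theta$ to $M$ by the constant value $\Vol(\theta)$ outside $M_\Ga$, so that its mean on every coset of $M_\Ga$ is $\Vol(\theta)$. Put
$$\Phi(y,\eta,u)=\psi_j(\eta)\,H(yM,\eta)\,\theta(m_j(y,\eta))\,q(u+\varphi\alpha_j(yM,\eta)).$$
Extend $\Phi$ continuously to $\eta\in\bGa-\{x\}$, with compact support disjoint from $\{yM=\eta\}$.

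Compare $\mathcal N_T(\Phi)$ with the sum in the lemma weighted by $\psi_j(\ga^-)$. For large $T$, an element $\ga$ contributing to either is long, and $\ga^{-1}$ stays away from both $x$ and $\ga x$. By \eqref{eq:conv} it has infinite order, and $\varrho(\ga x,\ga^+)$ and $\varrho(\ga^{-1},\ga^-)$ tend to $0$. So corresponding terms differ by $o(1)$, uniformly. For these $\ga$ the vector $\kappa(\ga,x)-Tr$ is bounded, so by Theorem~\ref{thm:equi} there are $O(1/c_T)$ of them. The two sums therefore have the same limit. Integrating over the fibers of $Y$ and adding over $j$ proves the lemma with
$$d\mathsf m(\xi,\eta)=\sum_j\psi_j(\eta)\,e^{-\ip a{\varphi\alpha_j(\xi,\eta)}}\,d\nu(\xi)\,d\check\nu_{x_j}(\eta).$$
This measure is non-zero, since $\nu$ has full support and $\psi_1=1$ near $x_2$.
\end{proof}

To pass to conjugacy classes, let $\Ga$ act on $\La^{(2)}\times\R$ by
$$\ga(\xi,\eta,t)=(\ga\xi,\ga\eta,t+b(\ga,\xi)).$$
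This action is known to be proper and cocompact (compare \cite{Sam14}), and the proof is short. Suppose that $\ga$ is long and that $(\xi,\eta)$ and $\ga(\xi,\eta)$ lie in a fixed compact subset of $\La^{(2)}$. If $\ga^{-1}$ stays away from $\xi$, then $b(\ga,\xi)\to+\infty$ by \eqref{eq:height}. Otherwise it stays away from $\eta$. Then $\ga$ is close to $\ga\eta$ and so away from $\ga\xi$, and $b(\ga,\xi)=-b(\ga^{-1},\ga\xi)\to-\infty$. This gives properness. If $(g_n)_{n\in\mathbb Z}$ is a geodesic from $\eta$ to $\xi$, the pairs $g_n^{-1}(\xi,\eta)$ lie in a fixed compact set. The numbers $b(g_n^{-1},\xi)$ have uniformly bounded increments and, by the same dichotomy, tend to $\mp\infty$ as $n\to\pm\infty$. This gives cocompactness.

Choose $f_0\ge0$ in $C_c(\La^{(2)}\times\R)$ with $\sum_gf_0\circ g>0$ everywhere, and with $f_0>0$ at some point above $\supp\mathsf m$. Put $f=f_0/\sum_gf_0\circ g$, and from now on let
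$$H(\xi,\eta)=\int_\R f(\xi,\eta,t)\,dt,$$
so that $\mathsf m(H)>0$. An element $\ga$ of infinite order translates the line $\{(\ga^+,\ga^-)\}\times\R$ by $\ip\ell{\varphi\lambda(\ga)}$. Integrating the identity $\sum_gf\circ g=1$ over one period gives
\begin{equation}\label{eq:unfold}
\sum_{\ga'\in[\ga]}H(\ga'^+,\ga'^-)=\frac{\ip\ell{\varphi\lambda(\ga)}}{\iota(\ga)},
\end{equation}
where $\iota(\ga)$ is the index of $\langle\ga\rangle$ in the centralizer of $\ga$ in $\Ga$.

Let $Z$ be the kernel of the action of $\Ga$ on $\La$. It is a finite normal subgroup of $\Ga$. By Zariski density it is normal in the connected group $G$, hence central. Thus $\iota(\ga)\ge|Z|$.

\begin{lemma}\label{lem:generic}
For bounded $B\subset\R^d$, the number of classes $[\ga]$ with $\varphi\lambda(\ga)\in Tr+B$ and $\iota(\ga)>|Z|$ is $o(1/(Tc_T))$.
\end{lemma}

\begin{proof}
By \eqref{eq:unfold} we may take a representative with $(\ga^+,\ga^-)\in\supp H$. Its centralizer acts properly by translations on the corresponding line. By properness, the kernel $F_\ga\supset Z$ of this action lies in a fixed finite subset of $\Ga$. If $\ga_0$ generates the translations, then $\ga\in\ga_0^nF_\ga$, where we may take $n\ge1$. We have $\ga_0^\pm=\ga^\pm$, $\lambda(\ga)=n\lambda(\ga_0)$ and $\iota(\ga)=n|F_\ga|$. Properness also gives $n=O(T)$.

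For each $n\ge2$, the vector $\varphi\lambda(\ga_0)$ is within bounded distance of $(T/n)r$. By Lemma~\ref{lem:jordan}, or by properness when $T/n$ is bounded, there are $O(e^{\delta T/n})$ choices of $\ga_0$. These classes number $O(Te^{\delta T/2})$ in all. If $\Ga$ is torsion-free, we are done.

The remaining classes have $n=1$ and $F_\ga\ne Z$. For $\e>0$, let $X_\e$ be the set of $\xi\in\La$ for which some element of finite order in $\Ga-Z$ fixes both $\xi$ and a point $\eta\in\La$ with $\varrho(\xi,\eta)\ge\e$. By properness only finitely many elements occur here. So $X_\e$ is compact and lies in a proper algebraic subset of $\F$, and $X_\e\ne\La$ by Zariski density. For the remaining classes $\iota$ is bounded, and every representative with $H(\ga^+,\ga^-)>0$ has $\ga^+\in X_\e$, for a fixed $\e$. By \eqref{eq:unfold} and Lemma~\ref{lem:jordan}, it is enough to show that $\nu(X_\e)=0$.

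Let $w\in S^n$ be admissible at $x$, with $n$ large, and suppose that $\xi=g_wx\in X_\e$, with $\eta$ as above. By Lemma~\ref{lem:words}(3) and \eqref{eq:conv}, $g_w$ is close to $\xi$ and so away from $\eta$. Hence $g_w^{-1}\eta$ is close to $g_w^{-1}$, and $\varrho(x,g_w^{-1}\eta)\ge\e_0$. Conjugating the element of finite order by $g_w^{-1}$, we see that $x\in X_{\e_0}$. Thus for any Lipschitz function $\phi\ge1_{X_\e}$ on $\La$,
$$\nu(X_\e)=\int\sL_a^n1_{X_\e}\,d\nu\le\int_{X_{\e_0}}\sL_a^n\phi\,d\nu\to\nu(\phi)\int_{X_{\e_0}}h\,d\nu.$$
The last integral is less than $1$, as $\nu$ has full support. Letting $\nu(\phi)$ decrease to $\nu(X_\e)$ gives $\nu(X_\e)=0$.
\end{proof}

Now group the sum in Lemma~\ref{lem:jordan} by conjugacy classes, using \eqref{eq:unfold}. Every class that contributes has $\ip\ell{\varphi\lambda(\ga)}=\ip\ell rT+O(1)$, and by Lemma~\ref{lem:generic} we may replace $\iota(\ga)$ by $|Z|$. Therefore
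$$Tc_T\sum_{[\ga]}\theta(m(\ga))\,q(\varphi\lambda(\ga)-Tr)\to\frac{|Z|\,\mathsf m(H)}{\ip\ell r}\Vol(\theta)\,\omega(q).$$
This completes the proof of Theorem~\ref{thm:count}.\qed

\subsection*{Proof of Theorem \ref{thm:main}}
The group $\Ga=\rho(\Sigma)$ is a Zariski dense Anosov subgroup of $G=\prod G_i$. The map $\varphi$ is surjective. The $i$th component of a vector of $\LL_\Ga$ lies in $\LL_{\rho_i(\Sigma)}$, so $\ker\varphi\cap\LL_\Ga=\{0\}$. Theorem~\ref{thm:count} gives both asymptotics, with
$$c=C_\lambda\prod_{i=1}^d\int_0^{\e_i}e^{a_iu}\,du,\qquad c'=C_\mu/C_\lambda.$$

Next apply Theorem~\ref{thm:count} and Lemma~\ref{lem:tilt} to $\rho_i(\Sigma)$ and the single form $\varphi_i$, with $d=r=1$. They show that $\delta_i$ is positive and is the abscissa of convergence of $t\mapsto\mathcal P(t\mathbf e_i)$, where $\mathbf e_i$ is the $i$th basis vector of $\R^d$. Hence $\sP(\delta_i\mathbf e_i)\le0$, and so $\delta\le\delta_ir_i$. By uniqueness of the minimizer, equality forces $a=\delta_i\mathbf e_i$, which can happen for at most one $i$. Since $d\ge2$, the bound is strict when all $\delta_ir_i$ are equal.\qed

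\end{document}
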